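\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\begin{center}
\Large\textbf{Limit theorems and intermittency for nonlinear functionals of supOU processes}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent\textbf{Abstract: } We determine the large-time behavior of $\int_0^T G(X(t))\,dt$, where $X$ is a superposition of Ornstein--Uhlenbeck type (supOU) processes with jumps and $G$ is any Borel function satisfying a moment condition. This is the counterpart for supOU processes of the theorems of Taqqu, Dobrushin--Major and Breuer--Major. Under short memory the limit is Brownian motion. Under long memory it is fractional Brownian motion, a stable process with dependent increments or a stable L\'evy process, and the order of the moment we require cannot be lowered. For the usual marginal distributions every non-constant $G$ has rank one, so Hermite processes of higher order do not occur. We also obtain exact large deviation asymptotics and the scaling function. In particular, every non-constant bounded function of such a long-memory process is intermittent after integration, even when heavy tails hide the intermittency of the process itself.

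\section{Introduction}

A supOU process $X$ is a stationary process made of exponentially decaying shocks with random rates of decay. It was introduced in \cite{BN} as a model that combines long-range dependence with any self-decomposable marginal distribution. Its law is given by a quadruple $(a,b,\mu,\pi)$, where $a$ is a drift, $b$ is a Gaussian variance, $\mu$ is the L\'evy measure of the shocks and $\pi$ is the distribution of the rates. The memory is long when $\pi((0,x])$ behaves like $x^\alpha$ at zero with $\alpha\in(0,1)$.

The integral $X^*(t)=\int_0^tX(s)\,ds$ has been studied in detail. Under long memory its limit can be fractional Brownian motion, a stable process with dependent increments or a stable L\'evy process \cite{GLT19,GLT20}. These theorems have recently been extended to mixed moving averages \cite{GM}. The moments of $X^*$ may grow faster than the limit theorem suggests. This is measured by the \emph{scaling function}, defined for a process $V$ by
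\[
\tau_V(q)=\lim_{T\to\infty}\frac{\log\E|V(T)|^q}{\log T},
\]
and $V$ is called \emph{intermittent} if $\tau_V(q)/q$ is not constant \cite{GLST}. Grahovac, Leonenko and Taqqu \cite{GLT21} computed $\tau_{X^*}$ when $X$ has infinite variance. They found that intermittency is often invisible, because the moments cease to exist before the change-point of $\tau_{X^*}$ is reached.

These results concern a linear functional. It is again infinitely divisible, and the proofs start from its explicit cumulant function. Many quantities of interest are not linear, for example sojourn times, the empirical distribution function and integrated powers of a stochastic volatility. In this paper we consider
\begin{equation}\label{e:Y}
Y(t)=G(X(t))-\E G(X(0)),\qquad Y^*(t)=\int_0^tY(s)\,ds,
\end{equation}
for an arbitrary Borel function $G$. For Gaussian $X$, the limit of $Y^*$ is determined by the Hermite rank of $G$ \cite{T75,T79,DM,BM}. We develop the corresponding theory for supOU processes with jumps.

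The main step is a reduction theorem: $Y$ can be replaced by its first Wiener--It\^o chaos, with an explicit bound on the error. It holds for every $\pi$, as soon as $X$ has a moment of some positive order and $G(X(0))$ has a moment of some order $p>1$. No smoothness of $G$ and no regularity of $\mu$ are needed. From it we derive central and non-central limit theorems, exact tail asymptotics and the scaling function of $Y^*$.

Two conclusions have no Gaussian analogue. When the jump sizes fill a half-line or the line, no choice of a non-constant $G$ removes the long memory. Moreover, for bounded $G$ the process $Y^*$ is then always intermittent. Thus the intermittency that is hidden in \cite{GLT21} shows up in every non-constant bounded observable, however heavy the power tails of $X$ are.

The closest earlier results are for other models. Roueff, Samorodnitsky and Soulier \cite{RSS} obtained stable limits for bounded functionals of the infinite source Poisson model. They used regeneration at idle periods, which a supOU process does not have. Surgailis \cite{S23} and Bierm\'e, Durieu and Surgailis \cite{BDS} reduced functions of random grain models with Poisson marginals to the first term of their Charlier expansion. For functions of ordinary moving averages see \cite{HH,S04,BHP}; the function $y\mapsto\E G(X(0)+y)$ plays a central role there, as it does here. For supOU processes, asymptotic normality of sample moments was proved in \cite{CS} under weak dependence conditions. We know of no limit theorem for general functions of a long-memory supOU process.

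Our proof separates slow rates from fast ones. Shocks from the past with fast rates are almost extinct, and a smoothing estimate removes them. The slow shocks form a small exchangeable fraction of the noise, and we show that conditioning on such a fraction nearly annihilates all chaoses of order at least two. This estimate holds in $L^q$ for $1<q\le2$, which is what gives the sharp moment condition.

Section \ref{s:pre} sets up the notation and the assumptions. The results are stated in Section \ref{s:main} and proved in Section \ref{s:proofs}.

\section{Preliminaries and assumptions}\label{s:pre}

We write $\kappa_W(\zeta)=\log\E e^{i\zeta W}$ and $\Psi(x)=e^{ix}-1-ix$. Note that $|\Psi(x)|\le2|x|^q$ for $1\le q\le2$. A star denotes integration over time, as in \eqref{e:Y}. The processes we integrate are continuous in $L^1$, and we use measurable versions. The letters $C$ and $c$ denote positive constants that may change from line to line.

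\subsection{SupOU processes}

Let $(a,b,\mu)$ be a L\'evy--Khintchine triplet and $\pi$ a probability measure on $(0,\infty)$. Let $\Lambda$ be the homogeneous L\'evy basis on $(0,\infty)\times\R$ with this triplet and control measure $\pi\times Leb$. The supOU process is
\[
X(t)=\int_0^\infty\int_{-\infty}^{\xi t}e^{-\xi t+s}\,\Lambda(d\xi,ds),\qquad t\in\R .
\]
The basis consists of a drift, a Gaussian white noise and an independent Poisson measure $N(d\xi,ds,dz)$ with intensity $\pi\times Leb\times\mu$. We call the last two together \emph{the noise}, and write $\widetilde N$ for the compensated Poisson measure. As in \cite{GLT21}, we split
\[
X=X_1+X_2+X_3 .
\]
Here $X_1$ contains the drift and the jumps with $|z|>1$, $X_2$ contains the compensated jumps with $|z|\le1$, and $X_3$ is centered Gaussian with covariance $\frac b2\int e^{-\xi|t|}\pi(d\xi)$. Let $\F_t$ be generated by the noise on $\{s\le\xi t\}$. The filtration is stationary and $\bigcap_t\F_t$ is trivial.

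A point $(\xi,s,z)$ of $N$ with $s<\xi t$ has \emph{age} $u=\xi t-s$ at time $t$ and adds $ze^{-u}$ to $X(t)$. For fixed $t$, the pairs $(z,u)$ form a Poisson process with intensity $M(dz,du)=\mu(dz)\,du$, $u>0$. The image of $M$ under $y=ze^{-u}$ is the L\'evy measure of $X(t)$,
\[
\nu(dy)=k(y)\frac{dy}{|y|},\qquad k(y)=\begin{cases}\mu([y,\infty)),&y>0,\\ \mu((-\infty,y]),&y<0.\end{cases}
\]
In particular, the marginal distribution does not depend on $\pi$.

For $1\le q\le2$, compensated Poisson integrals satisfy the von Bahr--Esseen inequality \cite{vBE}
\begin{equation}\label{e:vBE}
\E\Big|\int f\,d\widetilde N\Big|^q\le2\int|f|^q\,d(\pi\times Leb\times\mu).
\end{equation}
Hence each $\chi\in L^q(M)$ defines a stationary process
\[
I_\chi(t)=\int\chi(z,\xi t-s)\1_{\{s<\xi t\}}\,\widetilde N(d\xi,ds,dz).
\]
For example, $X_2=I_{\varphi_2}$ with $\varphi_2(z,u)=ze^{-u}\1_{\{|z|\le1\}}$.

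\subsection{Basic assumptions}

\begin{assumption}\label{A1}
We have $\mu\ne0$ and $\int_{|z|>1}|z|^\gamma\mu(dz)<\infty$ for some $\gamma>0$. The function $G$ is Borel and $\|G\|_p:=(\E|G(X(0))|^p)^{1/p}<\infty$ for some $p>1$.
\end{assumption}

Since $\gamma$ may be arbitrarily small, $X$ need not have a mean. The next assumption is used only in the results on long memory.

\begin{assumption}\label{A2}
The function $\eps_T=\pi((0,1/T])$ is regularly varying at infinity with index $-\alpha$, where $\alpha\in(0,1)$.
\end{assumption}

The limits depend on $G$ through the functions
\begin{equation}\label{e:gh}
g(y)=\E G(X(0)+y)-\E G(X(0)),\qquad h(z)=\int_0^\infty g(ze^{-u})\,du=\int_0^z\frac{g(y)}y\,dy,
\end{equation}
and the number
\[
J=\begin{cases}g'(0),&\text{if }b>0\text{ or }\mu(\R)=\infty,\\0,&\text{otherwise.}\end{cases}
\]
The derivative is one-sided if all jumps have the same sign. A shock of size $z$ and rate $\xi$ changes the mean of $\int Y$ by $h(z)/\xi$ over its lifetime. Lemma \ref{l:reg} shows that $J$ exists, that $g$ is defined $\nu$-a.e., and that $h$ is defined $\mu$-a.e. We put
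\[
\varphi_0(z,u)=g(ze^{-u}),\qquad\varphi=\varphi_0-J\varphi_2 .
\]

\section{Main results}\label{s:main}

Define the remainder $R$ by
\begin{equation}\label{e:dec}
Y(t)=J\big(X_2(t)+X_3(t)\big)+I_\varphi(t)+R(t).
\end{equation}
The process $Y-R$ is infinitely divisible, so it can be studied through cumulants. The first theorem bounds $R$.

\begin{theorem}\label{t:red}
Suppose that Assumption \ref{A1} holds, and let $1<q\le2$, $q<p$. There are $C,c>0$, not depending on $G$ or $\pi$, such that for all $t,\lambda>0$
\begin{equation}\label{e:red}
\big\|\E[R(t)\mid\F_0]\big\|_q\le C\|G\|_p\Big(\pi\big((0,\lambda/t]\big)+e^{-c\lambda}\Big).
\end{equation}
If $\pi((0,x])=O(x^{\alpha'})$ as $x\to0$ for some $\alpha'\in(0,1]$, then for $T\ge2$ and a constant $C'$ not depending on $G$
\begin{equation}\label{e:max}
\Big\|\sup_{t\le T}|R^*(t)|\Big\|_q\le C'\|G\|_p\begin{cases}T^{1/q},&1-1/q<\alpha',\\T^{1-\alpha'}\log^2T,&1-1/q\ge\alpha'.\end{cases}
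\end{equation}
\end{theorem}

We first apply this to short memory. The condition on $\pi$ below says that the correlation function $\int e^{-\xi t}\pi(d\xi)$ is integrable.

\begin{theorem}\label{t:clt}
Suppose that Assumption \ref{A1} holds with $p>2$, and let $v_G=bJ^2+\int h^2d\mu$.
\begin{enumerate}[(a)]
\item If $\int\xi^{-1}\pi(d\xi)<\infty$, then $\{T^{-1/2}Y^*(Tt)\}$ converges weakly in $C[0,1]$ to $\{\sigma B(t)\}$, where $B$ is standard Brownian motion and
\[
\sigma^2=\lim_{T\to\infty}T^{-1}\Var Y^*(T)\ge v_G\int\xi^{-1}\pi(d\xi).
\]
\item If $\int\xi^{-1}\pi(d\xi)=\infty$ and $v_G>0$, then $T^{-1}\Var Y^*(T)\to\infty$.
\end{enumerate}
\end{theorem}

One of the long-memory limits is the $\beta$-stable process $Z_{\alpha,\beta}$ found in \cite{GLT19}. It arises when
\begin{equation}\label{e:beta}
\mu([x,\infty))\sim c^+x^{-\beta},\qquad\mu((-\infty,-x])\sim c^-x^{-\beta},\qquad x\downarrow0,
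\end{equation}
with $c^++c^->0$ and $1+\alpha<\beta<2$. Let
\[
f_t(\xi,s)=\int_0^te^{-\xi r+s}\1_{\{s<\xi r\}}dr,\qquad
\kappa_\beta(x)=\beta\int_0^\infty\big(c^+\Psi(xz)+c^-\Psi(-xz)\big)\frac{dz}{z^{1+\beta}}.
\]
The law of $Z_{\alpha,\beta}$ is given by
\begin{equation}\label{e:Z}
\log\E\exp\Big\{i\sum_j\zeta_jZ_{\alpha,\beta}(t_j)\Big\}=\int_0^\infty\!\!\int_\R\kappa_\beta\Big(\sum_j\zeta_jf_{t_j}(\xi,s)\Big)ds\,\alpha\xi^{\alpha-1}d\xi .
\end{equation}

\begin{theorem}\label{t:nclt}
Suppose that Assumptions \ref{A1} and \ref{A2} hold. Define $H$, $A_T$ and $Z$ as follows.
\begin{enumerate}[(a)]
\item If $b>0$ and $J\ne0$, then $H=1-\alpha/2$, $A_T=T\eps_T^{1/2}$ and
\[
Z=J\Big(\frac{b\,\Gamma(1+\alpha)}{(1-\alpha)(2-\alpha)}\Big)^{1/2}B_H,
\]
where $B_H$ is standard fractional Brownian motion.
\item If $b=0$, $J\ne0$ and \eqref{e:beta} holds with $1+\alpha<\beta<2$, then $H=1-\alpha/\beta$, $A_T=T\eps_T^{1/\beta}$ and $Z=JZ_{\alpha,\beta}$.
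\item If $J=0$, or if $b=0$ and $\int_{|z|\le1}|z|^\beta\mu(dz)<\infty$ for some $\beta<1+\alpha$, then $H=1/(1+\alpha)$, $A_T$ is defined by $A_T/\eps_{A_T}\sim T$, and $Z$ is the centered $(1+\alpha)$-stable L\'evy process with L\'evy measure
\[
\alpha\big(m_+\1_{\{x>0\}}+m_-\1_{\{x<0\}}\big)|x|^{-2-\alpha}dx,\qquad m_\pm=\int\max\{\pm h,0\}^{1+\alpha}d\mu .
\]
\end{enumerate}
If $p>1/H$, then the finite-dimensional distributions of $\{A_T^{-1}Y^*(Tt)\}$ converge to those of $\{Z(t)\}$ as $T\to\infty$. In cases (a) and (b) there is weak convergence in $C[0,1]$.
\end{theorem}

The exponent $1/H$ cannot be lowered. Indeed, if $G(x)=x$ and $X$ has regularly varying tails with index between $1$ and $1/H$, the limit is a stable L\'evy process with that index \cite{GLT20}.

The limit in (c) is zero only if $h=0$ $\mu$-a.e. The next result excludes this for the gamma, inverse Gaussian, normal inverse Gaussian, stable and tempered stable marginal distributions, among others.

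\begin{proposition}\label{p:rank}
Suppose that Assumption \ref{A1} holds and that the support of $\mu$ is $[0,\infty)$, $(-\infty,0]$ or $\R$. If $G(X(0))$ is not almost surely constant, then $\mu(h\ne0)>0$.
\end{proposition}

In this sense every non-constant $G$ has rank one. For example, take $a=0$, $b>0$, $\alpha<1/2$, and an even bounded $G$ of Hermite rank two. If $\mu=0$, the limit of $Y^*$ is the Rosenblatt process \cite{T75}. If $\mu$ is symmetric with full support, however small it is, then $J=0$ and the limit is a non-zero $(1+\alpha)$-stable L\'evy process. A different kind of instability of higher ranks is discussed in \cite{BT}.

We turn to large deviations. For a kernel $\chi$ let
\begin{equation}\label{e:K}
K_\chi(\xi,s,z)=\int_0^1\chi(z,\xi r-s)\1_{\{s<\xi r\}}dr=\frac1\xi\int_0^\infty\chi(z,u)\1_{\{0<s+u\le\xi\}}du .
\end{equation}
Let $\Theta_G$ be the image of $\alpha\xi^{\alpha-1}d\xi\,ds\,\mu(dz)$ under $K_{\varphi_0}$, restricted to $\R\setminus\{0\}$. In cases (b) and (c) of Theorem \ref{t:nclt}, let $\Theta_Z$ be the L\'evy measure of $Z(1)$ and put
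\begin{equation}\label{e:n}
n_T(x)=\frac{(x/T)^\beta}{\eps_T}\quad\text{in case (b)},\qquad n_T(x)=\frac{x}{T\eps_x}\quad\text{in case (c)}.
\end{equation}

\begin{theorem}\label{t:ld}
Suppose that Assumptions \ref{A1} and \ref{A2} hold with $p>1+\alpha$.
\begin{enumerate}[(a)]
\item For every $x>0$ that is not an atom of $\Theta_G$,
\[
\eps_T^{-1}P\big(Y^*(T)>xT\big)\to\Theta_G((x,\infty))<\infty .
\]
If $\nu(g\ne0)>0$, then $\Theta_G\ne0$.
\item In cases (b) and (c) of Theorem \ref{t:nclt}, if $x_T/A_T\to\infty$ and $x_T/T\to0$, then
\[
n_T(x_T)\,P\big(Y^*(T)>x_T\big)\to\Theta_Z((1,\infty)).
\]
\end{enumerate}
\end{theorem}

Lower tails are obtained by replacing $G$ with $-G$. Put $q_0=\alpha/(1-H)$, which equals $2$, $\beta$ and $1+\alpha$ in the three cases of Theorem \ref{t:nclt}. If $Z\ne0$, part (b) gives
\[
P\big(|Y^*(T)|>T^s\big)=T^{-q_0(s-H)+o(1)},\qquad H<s<1 .
\]
So every intermediate scale occurs with polynomial probability. Multiscale behavior was studied in \cite{GLT22} through the G\"artner--Ellis theorem. That method gives no lower bound at these scales, since they are not exposed points of the Legendre transform of the scaling function, which we now state.

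\begin{theorem}\label{t:tau}
Suppose that Assumptions \ref{A1} and \ref{A2} hold with $p>1+\alpha$, and let $0<q<p$.
\begin{enumerate}[(a)]
\item If $\nu(g\ne0)>0$ and $q\ge2$, then $\tau_{Y^*}(q)=q-\alpha$.
\item In each case of Theorem \ref{t:nclt}, provided that $Z\ne0$,
\[
\tau_{Y^*}(q)=\begin{cases}Hq,&q\le q_0,\\q-\alpha,&q\ge q_0.\end{cases}
\]
\end{enumerate}
\end{theorem}

For $G(x)=x$ this agrees with \cite{GLT21}. For bounded $G$ every $p$ is allowed. Hence, under the support condition of Proposition \ref{p:rank}, $Y^*$ is intermittent for every bounded $G$ with $G(X(0))$ non-constant, for instance for every non-trivial sojourn time. This includes the infinite variance processes with $b>0$, or with tail index below $1+\alpha$, for which $\tau_{X^*}$ is linear \cite{GLT21}.

Theorem \ref{t:nclt} does not treat the boundary values $\alpha=1$ and $\beta=1+\alpha$. Nor does it give the order of $Y^*$ when $h=0$ $\mu$-a.e., which can happen for non-constant $G$ only if the support condition fails. Theorem \ref{t:red} remains valid in these situations.

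\section{Proofs}\label{s:proofs}

We first justify the decomposition \eqref{e:dec}. We then estimate the remainder and the first chaos separately, and finally combine the estimates. Inside expectations we write $X$ for $X(0)$. We may assume that $\gamma\le1$.

\subsection{The basic decomposition}

Let $d(W,y)$ be the total variation norm of the difference between the laws of $W+y$ and $W$. Adding an independent variable to $W$ does not increase $d(W,y)$.

Fix $z_1>0$ such that one of the intervals $[z_1,2z_1]$ and $[-2z_1,-z_1]$ has positive $\mu$-measure, and call this interval $B_1$. Let $W_\ell$ be the sum of $ze^{-u}$ over a Poisson process with intensity $\frac12M$ on $B_1\times(0,\ell)$.

\begin{lemma}\label{l:tv}
For $\ell\ge1$ we have $d(W_\ell,y)\le C\big(e^{-c\ell}+e^\ell(1\wedge|y|)\big)$. Moreover, $d(X,y)\le C(1\wedge|y|)^\theta$ for some $\theta>0$.
\end{lemma}

\begin{proof}
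There are no points with probability $e^{-\mu(B_1)\ell/2}$. Otherwise, list the points in random order and condition on everything except the age of the first one, which is uniform on $(0,\ell)$. The corresponding term $ze^{-u}$ has density $1/(\ell|x|)$ between $ze^{-\ell}$ and $z$. The variation of this density is at most $2e^\ell/z_1$, so a shift by $y$ changes it by at most $2e^\ell|y|/z_1$ in $L^1$. This proves the first bound. In law, $X$ contains $W_\ell$ as an independent summand for every $\ell$. For small $|y|$, the choice $\ell=\frac12\log(1/|y|)$ gives the second bound.
\end{proof}

We write $\chi\in\K_q$ if $\int e^{cu}|\chi|^q\,dM<\infty$ for some $c>0$. Note that $\varphi_2\in\K_q$ whenever $\int_{|z|\le1}|z|^q\mu(dz)<\infty$, and in particular for $q=2$.

\begin{lemma}\label{l:reg}
Suppose that Assumption \ref{A1} holds and $1\le q<p$. Then $J$ is well defined, and there are $C,c>0$ not depending on $G$ such that
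\[
|J|+\Big(\int e^{cu}|\varphi|^q\,dM\Big)^{1/q}\le C\|G\|_p .
\]
\end{lemma}

\begin{proof}
Assume $\|G\|_p=1$. Fix $r\in(q,p)$ and let $m(y)=\E|G(X+y)|^r$. If $\omega\ge0$ is bounded and $M$-integrable, then the sum of $\omega$ over the points $(z_i,u_i)$ at time $0$ has all moments. The Mecke formula \cite{LP} and H\"older's inequality give
\begin{equation}\label{e:mecke}
\int\omega(z,u)\,m(ze^{-u})\,dM=\E\Big[|G(X)|^r\sum_i\omega(z_i,u_i)\Big]\le C_\omega .
\end{equation}
We will find a bounded $\omega$ such that $\int e^{cu}\omega\,dM<\infty$ for small $c>0$ and
\begin{equation}\label{e:omega}
|\varphi(z,u)|\le C\omega(z,u)\big(1+m(ze^{-u})\big)^{1/r}\qquad M\text{-a.e.}
\end{equation}
This suffices, because $\omega^q\le C\omega$ and hence
\[
\int e^{cu}|\varphi|^qdM\le C\Big(\int\big(1+m(ze^{-u})\big)\omega\,dM\Big)^{q/r}\Big(\int e^{cru/(r-q)}\omega\,dM\Big)^{1-q/r}.
\]

\emph{Suppose that $b=0$ and $\mu(\R)<\infty$.} H\"older's inequality with respect to the variation of the difference of the laws of $X+y$ and $X$ gives
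\[
|g(y)|\le\big(m(y)+m(0)\big)^{1/r}d(X,y)^{1-1/r}.
\]
By Lemma \ref{l:tv}, \eqref{e:omega} holds with $\omega=(1\wedge|z|e^{-u})^{\theta(1-1/r)}$. For small $c$ we have $\int_0^\infty e^{cu}\omega\,du\le C(1+|z|^c)$, and this is $\mu$-integrable.

\emph{Suppose that $b>0$ or $\mu(\R)=\infty$.} Then $X$ has a smooth density all of whose derivatives are integrable. This is clear if $b>0$. Otherwise $k(0+)+k(0-)=\infty$, so every convolution root of the law of $X$ is self-decomposable and has a continuous unimodal density \cite[Theorems 28.4 and 53.1]{Sato}. Such a density has bounded variation, and a convolution of $n+1$ of them has $n$ integrable derivatives.

Let $D$ be the intersection of $[-z_0,z_0]$ with the union of those closed half-lines $[0,\infty)$, $(-\infty,0]$ that have positive $\mu$-measure. We take $z_0\in(0,1]$ so small that $k$ is bounded away from zero on $D\setminus\{0\}$. Applying \eqref{e:mecke} to the weight $\1_D(y)|y|/k(y)$, $y=ze^{-u}$, gives $\int_Dm(y)\,dy\le C$.

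Write $G=\sum_{j\ge0}G_j$, where $G_0=G\1_{\{|G|\le1\}}$ and $G_j=G\1_{\{2^{j-1}<|G|\le2^j\}}$ for $j\ge1$. Put $e_j(y)=\E G_j(X+y)$. Then
\[
\|e_j\|_{C^n(D)}\le C_n2^j,\qquad\|e_j\|_{L^1(D)}\le C2^{-j(r-1)}.
\]
The Gagliardo--Nirenberg inequality on an interval \cite{Nir} states that, for $n\ge3$,
\[
\|e\|_{C^2(D)}\le C_n\|e\|_{L^1(D)}^{1-3/(n+1)}\|e\|_{C^n(D)}^{3/(n+1)}.
\]
Taking $n$ large, we get $\sum_j\|e_j\|_{C^2(D)}\le C$. The same holds for $|G|$ in place of $G$, so $g$ is defined everywhere on $D$ and $\|g\|_{C^2(D)}\le C$. Thus $|J|\le C$ and $|g(y)-Jy|\le Cy^2$ on $D$.

For $\nu$-a.e.\ $y\notin D$ we have $|y|>z_0$, and we use $|g(y)|\le1+m(y)^{1/r}$. Therefore \eqref{e:omega} holds with
\[
\omega(z,u)=z^2e^{-2u}\1_{\{|z|\le1\}}+(1\wedge|z|e^{-u})\1_{\{|z|>1\}},
\]
and $\int e^{cu}\omega\,dM<\infty$ for $c<\gamma$.
\end{proof}

Let $G$ be bounded, and consider the chaos expansion of $Y(t)$ with respect to the noise \cite{Ito,LP}. By the Mecke formula, the Poisson part of the first chaos is $I_{\varphi_0}(t)$. By Gaussian integration by parts, its Gaussian part is $JX_3(t)$. Hence $R(t)$ is the sum of the chaoses of order at least two.

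By Lemma \ref{l:reg} and \eqref{e:vBE}, each term of \eqref{e:dec} is a bounded linear function of $G$ from $L^p$ to $L^q$ when $q<p$ and $q\le2$. It is therefore enough to prove \eqref{e:red} for bounded $G$.

\subsection{The remainder}

We realize the noise on $(0,1)\times\R$ with Lebesgue control measure, and give the point $(v,s)$ the rate $\xi(v)$, where $\xi(\cdot)$ is the quantile function of $\pi$. For an interval $A\subset(0,1)$, let $\E_A$ denote conditional expectation given the noise on $A\times\R$. The contribution of $A\times\R$ to $X(t)$ has cumulant function $|A|\kappa_X$, whatever $\pi$ is. So disjoint intervals of equal length make i.i.d.\ contributions.

We also use the following standard fact. Conditioning on the noise in a set multiplies the $n$-th chaos kernel by the indicator of the $n$-th Cartesian power of that set. In particular, it commutes with the chaos projections.

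\begin{lemma}\label{l:thin}
For bounded $G$, $1<q\le2$ and $0<\eps\le1$,
\[
\|\E_{(0,\eps]}R(t)\|_q\le C_q\,\eps\,\|G\|_q .
\]
In particular, $\|R(t)\|_q\le C_q\|G\|_q$.
\end{lemma}

The second assertion is a form of the $L^q$ boundedness of Hoeffding projections \cite{Bou,Kwa}. What we need is the factor $\eps$.

\begin{proof}
Let $\Phi$ be a function of independent variables $U,V_1,\dots,V_n$. Suppose that the $V_i$ are identically distributed and that $\Phi$ is symmetric in them. We claim that
\begin{equation}\label{e:one}
\big\|\E[\Phi\mid U,V_1]-\E[\Phi\mid U]\big\|_q\le C_qn^{-1/2}\|\Phi\|_q .
\end{equation}
Let $d_i=\E[\Phi\mid U,V_1,\dots,V_i]-\E[\Phi\mid U,V_1,\dots,V_{i-1}]$. Then $\E[d_i\mid U,V_i]=\E[\Phi\mid U,V_i]-\E[\Phi\mid U]$, so by symmetry the left side of \eqref{e:one} is at most $\|d_i\|_q$ for each $i$. Since $q\le2$, the reverse Minkowski inequality and Burkholder's inequality give
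\[
\sum_i\|d_i\|_q^2\le\Big\|\Big(\sum_id_i^2\Big)^{1/2}\Big\|_q^2\le C_q\|\Phi\|_q^2,
\]
and \eqref{e:one} follows.

Put $F=G(X(t))$. For disjoint intervals $A',A''$ of length $\delta\le1/2$, let
\[
\Delta_{A',A''}=\E_{A'\cup A''}F-\E_{A'}F-\E_{A''}F+\E F .
\]
Take $n=\lfloor1/(2\delta)\rfloor$. In law, $X(t)$ is the sum of $2n$ i.i.d.\ contributions $V_1,\dots,V_n,V_1',\dots,V_n'$ of intervals of length $\delta$ and an independent rest. Average over the rest and apply \eqref{e:one} to the $V_i$ with $U=(V_1',\dots,V_n')$. The resulting variable is symmetric in the $V_i'$, so we may apply \eqref{e:one} again, now to the $V_i'$ with $U=V_1$. This gives
\begin{equation}\label{e:two}
\|\Delta_{A',A''}\|_q\le Cn^{-1}\|F\|_q\le C\delta\|F\|_q .
\end{equation}

Divide $(0,\eps]$ into $2^j$ equal intervals $A$, and let $F_j=\sum_A(\E_AF-\E F)$. Then $F_j-F_{j+1}=\sum_A\Delta_{A',A''}$, where $A'$ and $A''$ are the halves of $A$. The $2^j$ terms are independent and centered. By the von Bahr--Esseen inequality and \eqref{e:two},
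\[
\|F_j-F_{j+1}\|_q\le C\,2^{j/q}\,\eps2^{-j}\|F\|_q .
\]
These bounds are summable because $q>1$.

The $n$-th chaos kernel of $F_j$ is that of $F$, restricted to the set where $v_1,\dots,v_n$ lie in the same interval $A$. For $n=1$ this set does not depend on $j$, and for $n\ge2$ it decreases to a null set. Hence $F_j$ converges in $L^2$ to the first chaos of $F_0=\E_{(0,\eps]}Y(t)$. It follows that $\E_{(0,\eps]}R(t)=\sum_{j\ge0}(F_j-F_{j+1})$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:red}]
Let $G$ be bounded and $\eps=\pi((0,\lambda/t])$. By Lemma \ref{l:thin} we may assume that $\eps\le1/2$ and that $\lambda$ is large. Let $\mathcal S$ be generated by the noise with $v\le\eps$, that is, with $\xi\le\lambda/t$. Put
\[
Q=\E[\,\cdot\mid\F_0\vee\mathcal S]-\E[\,\cdot\mid\mathcal S].
\]
By Lemma \ref{l:thin},
\begin{equation}\label{e:split}
\|\E[R(t)\mid\F_0]\|_q\le\|\E[R(t)\mid\F_0\vee\mathcal S]\|_q\le C\eps\|G\|_q+\|QR(t)\|_q .
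\end{equation}

Write $X(t)=U+V+W$, where the three independent terms are the contributions of
\[
\{\xi\le\lambda/t\},\qquad\{\xi>\lambda/t,\ s\le0\},\qquad\{\xi>\lambda/t,\ 0<s\le\xi t\}.
\]
The variable $W$ is independent of $\F_0\vee\mathcal S$. If $V'$ is an independent copy of $V$, then
\[
|QY(t)|\le\sup|G|\cdot\E[d(W,V-V')\mid V].
\]
All shocks in $V$ have been damped by a factor at least $e^{\lambda}$. Since $V-V'$ is symmetric and infinitely divisible,
\[
\E\big(1\wedge|V-V'|^2\big)\le be^{-2\lambda}+2\int(1\wedge e^{-2\lambda}y^2)\,\nu(dy)\le Ce^{-\gamma\lambda}.
\]
Here we used $\int_{|y|>1}|y|^\gamma\nu(dy)\le\gamma^{-1}\int_{|z|>1}|z|^\gamma\mu(dz)<\infty$.

Every point with $\xi>\lambda/t$ and age less than $\lambda$ belongs to $W$, and $\pi((\lambda/t,\infty))\ge1/2$. So in law $W$ contains $W_\ell$ as an independent summand for each $\ell\le\lambda$. Lemma \ref{l:tv} with $\ell=\gamma\lambda/4$ gives $\|QY(t)\|_2\le Ce^{-c\lambda}\sup|G|$. As $Q$ commutes with the chaos projections,
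\[
\|QR(t)\|_2\le Ce^{-c\lambda}\sup|G| .
\]
By Lemma \ref{l:thin} we also have $\|QR(t)\|_q\le C\|G\|_q$.

Now let $\|G\|_p=1$. Apply the first of these bounds to $G\1_{\{|G|\le x\}}$ and the second to $G\1_{\{|G|>x\}}$. With $x=e^{c\lambda q/p}$ we obtain
\[
\|QR(t)\|_q\le Ce^{-c\lambda}x+Cx^{1-p/q}\le Ce^{-c(1-q/p)\lambda}.
\]
Together with \eqref{e:split}, this proves \eqref{e:red}.

For \eqref{e:max} we use a dyadic form of the mixingale argument of McLeish \cite{McL}. Let $\rho(t)=\|\E[R(t)\mid\F_0]\|_q$ and $2^{n-1}<T\le2^n$. Write
\[
R(t)=\sum_{j=0}^nD_j(t)+\E[R(t)\mid\F_{t-2^n}],
\]
where $D_0(t)=R(t)-\E[R(t)\mid\F_{t-1}]$ and $D_j(t)=\E[R(t)\mid\F_{t-2^{j-1}}]-\E[R(t)\mid\F_{t-2^j}]$ for $j\ge1$. Then $\|D_0(t)\|_q\le2\rho(0)$ and $\|D_j(t)\|_q\le2\rho(2^{j-1})$.

For each $r\in[0,2^j)$, the variables $D_j(r+i2^j)$, $0\le i<2^{n-j}$, are martingale differences. By the inequalities of Doob and von Bahr--Esseen, the maximum of their partial sums has $L^q$ norm at most $C2^{(n-j)/q}\|D_j(0)\|_q$. Integrating over $r$ and summing over $j$, we get
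\[
\Big\|\sup_{t\le T}|R^*(t)|\Big\|_q\le CT^{1/q}\Big(\rho(0)+\sum_{j=0}^n2^{j(1-1/q)}\rho(2^j)\Big).
\]
Taking $\lambda=c^{-1}\log t$ in \eqref{e:red} gives
\begin{equation}\label{e:rho}
\rho(t)\le C\|G\|_p(t^{-1}\log t)^{\alpha'},\qquad t\ge2,
\end{equation}
and \eqref{e:max} follows.
\end{proof}

Under Assumption \ref{A2} we may take any $\alpha'<\alpha$. In particular,
\begin{equation}\label{e:RT}
\E\sup_{t\le T}|R^*(t)|^q\le CT\qquad\text{if }1<q<\min\{p,2,1/(1-\alpha)\}.
\end{equation}
Note that $1/(1-\alpha)>1+\alpha$.

\subsection{The first chaos}

By \eqref{e:vBE}, the compensated Poisson integral commutes with Bochner integrals in $L^q$. So for $\chi\in\K_q$,
\begin{equation}\label{e:Istar}
I^*_\chi(T)=\int TK_\chi(T\xi,s,z)\,\widetilde N(d\xi,ds,dz).
\end{equation}
Let $h_\chi(z)=\int_0^\infty\chi(z,u)\,du$. Thus $h=h_{\varphi_0}=h_\varphi+Jz\1_{\{|z|\le1\}}$.

\begin{lemma}\label{l:ker}
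Let $1\le q\le2$ and $\chi\in\K_q$. Then $h_\chi\in L^q(\mu)$, the map $\xi\mapsto K_\chi(\xi,\cdot,\cdot)$ is continuous into $L^q(Leb\times\mu)$, and
\begin{align}
\iint|K_\chi(\xi,s,z)|^q\,ds\,\mu(dz)&\le C(1\wedge\xi^{1-q}),\label{e:k1}\\
\iint\big|K_\chi(\xi,s,z)-\xi^{-1}h_\chi(z)\1_{\{0<s\le\xi\}}\big|^q\,ds\,\mu(dz)&\le C(\xi^{1-q}\wedge\xi^{-q}).\label{e:k2}
\end{align}
If $q>1$, then also
\begin{equation}\label{e:k3}
\E\sup_{t\le T}|I_\chi^*(t)|^q\le CT\int\xi^{1-q}\pi(d\xi).
\end{equation}
For fixed $c$ and $q$, the constants are proportional to $\int e^{cu}|\chi|^qdM$.
\end{lemma}

\begin{proof}
Let $w(u)=\|\chi(\cdot,u)\|_{L^q(\mu)}$. By H\"older's inequality $\int_0^\infty(1+u)w(u)\,du<\infty$, so $h_\chi\in L^q(\mu)$.

Minkowski's inequality, applied to the two expressions in \eqref{e:K}, gives the two bounds in \eqref{e:k1}. Continuity in $\xi$ follows from the first expression and the continuity of translations in $L^q$. For \eqref{e:k2}, note that the sets $\{s:0<s+u\le\xi\}$ and $(0,\xi]$ differ by a set of measure $2(u\wedge\xi)\le2(1+u)(1\wedge\xi)$, and use Minkowski's inequality again.

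Finally, $I_\chi^*(t)=\int_0^\infty L^u(t)\,du$, where
\[
L^u(t)=\int\xi^{-1}\chi(z,u)\1_{\{0<s+u\le\xi t\}}\,\widetilde N(d\xi,ds,dz).
\]
For each $u$ this is a centered L\'evy process. By Doob's inequality and \eqref{e:vBE},
\[
\Big\|\sup_{t\le T}|L^u(t)|\Big\|_q\le Cw(u)\Big(T\int\xi^{1-q}\pi(d\xi)\Big)^{1/q}.
\]
Integration over $u$ gives \eqref{e:k3}.
\end{proof}

For $q=2$ the same proof applies to $X_3$, with the kernel $e^{-u}$ and white noise in place of $\widetilde N$. It also applies when $\pi$ is restricted to a subset.

Under Assumption \ref{A2} we use the following form of Karamata's theorem. If $\psi$ is continuous on $(0,\infty)$ and $|\psi(\xi)|\le C(\xi^{-a_1}\wedge\xi^{-a_2})$ with $0\le a_1<\alpha<a_2$, then
\begin{equation}\label{e:kar}
\eps_T^{-1}\int\psi(T\xi)\,\pi(d\xi)\to\int_0^\infty\psi(\xi)\,\alpha\xi^{\alpha-1}d\xi .
\end{equation}
Indeed, $\eps_T^{-1}\pi((0,x/T])\to x^\alpha$, which gives convergence on compact subsets of $(0,\infty)$. Potter's bounds \cite[Theorem 1.5.6]{BGT} control the dyadic blocks near $0$ and $\infty$.

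For $1\le q<1+\alpha$ we have $\int\xi^{1-q}\pi(d\xi)<\infty$, so each $\chi\in\K_q$ defines a L\'evy process
\[
L_\chi(t)=\int\xi^{-1}h_\chi(z)\1_{\{0<s\le\xi t\}}\,\widetilde N(d\xi,ds,dz).
\]
From \eqref{e:vBE}, \eqref{e:Istar}, Lemma \ref{l:ker} and \eqref{e:kar} we obtain, for $\chi\in\K_q$ and $T\ge1$,
\begin{align}
\E|I_\chi^*(T)|^q&\le CT^q\eps_T,&&1+\alpha<q\le2,\label{e:m1}\\
\E|I_\chi^*(T)-L_\chi(T)|^q&\le CT^q\eps_T,&&1\le q<1+\alpha.\label{e:m2}
\end{align}
Also $\int e^{-\xi t}\pi(d\xi)\sim\Gamma(1+\alpha)\eps_t$ by \eqref{e:kar}, and hence
\begin{equation}\label{e:var}
\Var X_3^*(T)=b\int_0^T(T-t)\int e^{-\xi t}\pi(d\xi)\,dt\sim\frac{b\,\Gamma(1+\alpha)}{(1-\alpha)(2-\alpha)}T^2\eps_T .
\end{equation}

\subsection{The limit theorems}

\begin{proof}[Proof of Theorem \ref{t:clt}]
Here $\varphi_0\in\K_2$, and $Y=Y_1+R$, where $Y_1=JX_3+I_{\varphi_0}$ is the first chaos. By orthogonality $\Var Y^*(T)\ge\Var Y_1^*(T)$. By \eqref{e:k2} and its Gaussian version, $T^{-1}\Var Y_1^*(T)$ is the $\pi$-integral of a nonnegative function that tends to $v_G/\xi$ as $T\to\infty$. Fatou's lemma gives (b) and the lower bound in (a).

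Suppose that $\int\xi^{-1}\pi(d\xi)<\infty$. Let $Y_{1,\delta}$ be the part of $Y_1$ coming from the noise with $\xi\le\delta$. By \eqref{e:k3},
\begin{equation}\label{e:slow}
T^{-1}\E\sup_{t\le T}|Y^*_{1,\delta}(t)|^2\le C\int_{(0,\delta]}\xi^{-1}\pi(d\xi),
\end{equation}
which tends to zero with $\delta$.

The part of $Y_1(t)-Y_{1,\delta}(t)$ that is $\F_0$-measurable involves only ages $u>\delta t$. Its $L^2$ norm is therefore $O(e^{-c\delta t})$. Since $\pi((0,x])=O(x)$, \eqref{e:rho} holds with $\alpha'=1$. Thus the stationary ergodic sequence $V_n=\int_{n-1}^n(Y-Y_{1,\delta})(t)\,dt$, which is adapted to $(\F_n)$, satisfies
\[
\|\E[V_1+\dots+V_n\mid\F_0]\|_2=O(\log^2n).
\]
By Peligrad and Utev \cite[Theorem 1.1]{PU}, such a sequence obeys the invariance principle whenever $\sum_nn^{-3/2}\|\E[V_1+\dots+V_n\mid\F_0]\|_2<\infty$. The variance of the limit is $\sigma_\delta^2=\lim_nn^{-1}\Var(V_1+\dots+V_n)$.

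The passage to continuous time is harmless, since the stationary sequence $\int_{n-1}^n|Y-Y_{1,\delta}|\,dt$ is square integrable and its maximum over $n\le T$ is $o_P(T^{1/2})$. By \eqref{e:slow}, $\sigma_\delta$ converges as $\delta\to0$ to $\sigma=\lim_TT^{-1/2}\|Y^*(T)\|_2$. Now (a) follows from \eqref{e:slow} and \cite[Theorem 3.2]{Bil}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nclt}]
In cases (a) and (b) we have $1/H<1+\alpha$. Choose $q$ with $1/H<q<\min\{p,1+\alpha\}$. By \eqref{e:k3} and \eqref{e:RT},
\[
\sup_{t\le T}|I_\varphi^*(t)+R^*(t)|=O_P(T^{1/q})=o_P(A_T).
\]
So in these two cases it remains to find the limit of $X_2^*+X_3^*$. This is known under somewhat different assumptions \cite{GLT19,GM}. We include the argument, because a stronger form is needed for Theorem \ref{t:ld}.

\medskip
\emph{(a)} By \eqref{e:var} and stationarity of increments, $JA_T^{-1}X_3^*(T\cdot)$ converges to $Z$ in finite-dimensional distributions. By \eqref{e:m1}, the jumps with $|z|\le\delta$ contribute to $X_2^*(T)$ a variable with variance at most $CA_T^2\int_{|z|\le\delta}z^2\mu(dz)$. By \eqref{e:k3}, the jumps with $\delta<|z|\le1$ contribute $O_P(T^{1/q})$. Letting $\delta\to0$ shows that $X_2^*(T)=o_P(A_T)$.

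\medskip
\emph{(b)} Let $\kappa_2(x)=\int_{|z|\le1}\Psi(xz)\,\mu(dz)$. Integration by parts and \eqref{e:beta} give $|\kappa_2(x)|\le C|x|^\beta$ for all $x$, and $\kappa_2(x)-\kappa_\beta(x)=o(|x|^\beta)$ as $|x|\to\infty$. Fix $r\in(1+\alpha,\beta)$. For every $\eta>0$ there is then a $C_\eta$ such that, for all $\lambda>0$ and $x\in\R$,
\begin{equation}\label{e:kap}
|\lambda^{-\beta}\kappa_2(\lambda x)-\kappa_\beta(x)|\le\eta|x|^\beta+C_\eta\lambda^{r-\beta}|x|^r .
\end{equation}

Put $f=\sum_j\zeta_jf_{t_j}$ and $\lambda=T/x$. With $n_T$ as in \eqref{e:n},
\begin{equation}\label{e:cumb}
n_T(x)\log\E\exp\Big\{\frac ix\sum_j\zeta_jX_2^*(Tt_j)\Big\}=\eps_T^{-1}\iint\lambda^{-\beta}\kappa_2\big(\lambda f(T\xi,s)\big)\,ds\,\pi(d\xi).
\end{equation}
As in Lemma \ref{l:ker}, $\xi\mapsto f(\xi,\cdot)$ is continuous into $L^\beta(\R)$, and the integrals $\int|f(\xi,s)|^\beta ds$ and $\int|f(\xi,s)|^rds$ are $O(1\wedge\xi^{1-r})$. By \eqref{e:kap} and \eqref{e:kar}, the expression \eqref{e:cumb} converges to \eqref{e:Z} whenever $T\to\infty$ and $T/x\to\infty$. The choice $x=A_T$, for which $n_T(x)=1$, gives convergence of the finite-dimensional distributions.

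\medskip
\emph{Tightness in (a) and (b).} Let $V=X_2+X_3$. In case (a), $\|V^*(T)\|_2\le CA_T$ for $T\ge1$. In case (b), the bound on $\kappa_2$ and \eqref{e:kar} give $|\kappa_{V^*(T)}(\zeta)|\le C|\zeta A_T|^\beta$, and hence $\|V^*(T)\|_r\le CA_T$ for each $r<\beta$. Take $r=2$ in case (a) and $r$ close to $\beta$ in case (b), so that $rH>1$. For $T\le1$ we have $\|V^*(T)\|_r\le CT$. Potter's bounds now give, for any $\eta>0$,
\[
\|V^*(T\delta)\|_r\le C\delta^{H-\eta}A_T,\qquad T\ge1,\ 0<\delta\le1 .
\]
Since $V^*$ has stationary increments, Kolmogorov's criterion applies.

\medskip
\emph{(c)} Here $JX_3=0$, so $Y^*=I^*_{\varphi_0}+R^*$. There are $1\le q_1<1+\alpha<q_2<\min\{p,2,1/(1-\alpha)\}$ such that $\varphi_0\in\K_{q_1}\cap\K_{q_2}$. Let $L=L_{\varphi_0}$. Then
\[
n_T(x)\,\kappa_{L(Tt)/x}(\zeta)=t\,\eps_x^{-1}\int\psi(x\xi)\,\pi(d\xi),\qquad\psi(\xi)=\xi\int\Psi\big(\zeta h(z)/\xi\big)\mu(dz).
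\]
The function $\psi$ is continuous, and $|\psi(\xi)|\le C(\xi^{1-q_1}\wedge\xi^{1-q_2})$ because $h\in L^{q_1}(\mu)\cap L^{q_2}(\mu)$. By \eqref{e:kar} and the substitution $y=h(z)/\xi$, as $x\to\infty$,
\begin{equation}\label{e:cumc}
n_T(x)\,\kappa_{L(Tt)/x}(\zeta)\to t\iint\Psi\big(\zeta h(z)/\xi\big)\,\alpha\xi^\alpha d\xi\,\mu(dz)=\kappa_{Z(t)}(\zeta).
\end{equation}
By \eqref{e:m2}, \eqref{e:RT} and Markov's inequality, for fixed $t,\delta>0$,
\begin{equation}\label{e:errc}
n_T(x)P\big(|Y^*(Tt)-L(Tt)|>\delta x\big)\le C\Big(\frac Tx\Big)^{q_1-1}\frac{\eps_T}{\eps_x}+C\frac{x^{1-q_2}}{\eps_x}.
\end{equation}
Since $q_1-1<\alpha<q_2-1$, this tends to zero when $x\to\infty$ and $T/x\to\infty$. Take $x=A_T$, so that $n_T(x)\to1$. As $L$ has stationary independent increments, \eqref{e:cumc} and \eqref{e:errc} complete the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:rank}]
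Suppose that $h=0$ $\mu$-a.e., and let $S$ be the support of $\mu$. The second integral in \eqref{e:gh} converges absolutely for $\mu$-a.e.\ $z$, and hence for all $z\in S$. So $h$ is locally absolutely continuous on $S\setminus\{0\}$ and vanishes there. It follows that $g=0$ Lebesgue-a.e.\ on $S$. The set $S$ is closed under addition, and $\nu$ is absolutely continuous and concentrated on $S$. Therefore $g(y_1+\dots+y_n)=0$ $\nu^{\otimes n}$-a.e.\ for every $n\ge1$.

Let $y_j=z_je^{-u_j}$ be the contributions of the points at time $0$, and let $U_\delta$ be the sum of those with $|y_j|>\delta$. Put $e(y)=(e^{i\zeta y}-1)\1_{\{|y|>\delta\}}$. Expanding $e^{i\zeta U_\delta}=\prod_j(1+e(y_j))$ and using the multivariate Mecke formula, we get
\[
\E\big[Y(0)e^{i\zeta U_\delta}\big]=\sum_{n\ge1}\frac1{n!}\int g(y_1+\dots+y_n)\prod_{j=1}^ne(y_j)\,d\nu^{\otimes n}=0 .
\]
The expansion is justified because $Y(0)\in L^p$ and $\prod_j(1+|e(y_j)|)$ has all moments.

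After subtracting a constant, $U_\delta$ converges in probability to $X_1(0)+X_2(0)$ as $\delta\to0$. Hence $\E[Y(0)\mid X_1(0)+X_2(0)]=0$. If $b=0$, this says that $Y(0)=0$.

If $b>0$, then $x\mapsto\E G(x+X_3(0))-\E G(X)$ vanishes on a set of positive Lebesgue measure, since a non-degenerate self-decomposable law is absolutely continuous. Up to a non-vanishing factor, this function is the two-sided Laplace transform of $G-\E G(X)$ times a Gaussian density. By analyticity and uniqueness of Laplace transforms, $G$ is constant a.e.
\end{proof}

\subsection{Large deviations and the scaling function}

We use the classical criterion for convergence of sums of i.i.d.\ arrays \cite[Theorem 15.28]{Kal} in the following form. Suppose that $n_T\to\infty$ and that $n_T\kappa_{W_T}$ converges pointwise to the cumulant function of an infinitely divisible law with L\'evy measure $\Theta$. Then
\begin{equation}\label{e:gned}
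n_TP(W_T>x)\to\Theta((x,\infty))
\end{equation}
for every $x>0$ that is not an atom of $\Theta$. The same conclusion holds for $W_T'$ if $n_TP(|W_T'-W_T|>\delta)\to0$ for all $\delta>0$.

\begin{proof}[Proof of Theorem \ref{t:ld}]
Fix $q$ with $1+\alpha<q<\min\{p,2,1/(1-\alpha)\}$.

\medskip
\emph{(a)} Let $W_T=(Y^*(T)-R^*(T))/T$ and $n_T=1/\eps_T$. By \eqref{e:Istar},
\[
\kappa_{W_T}(\zeta)=\int\psi(T\xi)\,\pi(d\xi)-\frac{\zeta^2J^2}{2T^2}\Var X_3^*(T),\qquad\psi(\xi)=\iint\Psi\big(\zeta K_{\varphi_0}(\xi,s,z)\big)ds\,\mu(dz).
\]
We have $K_{\varphi_0}=K_\varphi+JK_{\varphi_2}$ with $\varphi\in\K_q$ and $\varphi_2\in\K_2$. Also $|\Psi(x+y)|\le C(|x|^q+y^2)$. By Lemma \ref{l:ker}, $\psi$ is continuous and $|\psi(\xi)|\le C(1\wedge\xi^{1-q})$. The same bounds show that $\int(x^2\wedge|x|^q)\,\Theta_G(dx)<\infty$.

By \eqref{e:kar} and \eqref{e:var}, $n_T\kappa_{W_T}$ converges to a cumulant function with L\'evy measure $\Theta_G$. By \eqref{e:RT}, $P(|R^*(T)|>\delta T)=O(T^{1-q})=o(\eps_T)$. So \eqref{e:gned} gives the limit.

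As $\xi\to0$, $K_{\varphi_0}(\xi,s,z)$ converges in measure to $g(ze^s)\1_{\{s<0\}}$. If $\nu(g\ne0)>0$, then $K_{\varphi_0}(\xi,\cdot,\cdot)\ne0$ for all small $\xi$, and so $\Theta_G\ne0$.

\medskip
\emph{(b)} We have $n_T(x_T)\to\infty$ because $x_T/A_T\to\infty$. In case (c), apply \eqref{e:gned} to $W_T=L(T)/x_T$, using \eqref{e:cumc} and \eqref{e:errc}. In case (b), apply it to $W_T=JX_2^*(T)/x_T$, using the convergence of \eqref{e:cumb}. Here we choose $q<\beta$, and then \eqref{e:m1} and \eqref{e:RT} give
\[
n_T(x_T)P\big(|I_\varphi^*(T)+R^*(T)|>\delta x_T\big)\le C(x_T/T)^{\beta-q}\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:tau}]
We begin with the lower bounds. If $\nu(g\ne0)>0$, then Theorem \ref{t:ld}(a), applied to $G$ or $-G$, gives $\E|Y^*(T)|^q\ge cT^q\eps_T$ for large $T$. If $Z\ne0$, then $J\ne0$ or $\mu(h\ne0)>0$, and either of these implies $\nu(g\ne0)>0$. In that case Theorem \ref{t:nclt} also gives $\E|Y^*(T)|^q\ge cA_T^q$. Since $Hq\ge q-\alpha$ exactly when $q\le q_0$, these are the required lower bounds.

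For the upper bounds, first let $1+\alpha<q\le2$. By \eqref{e:max}, \eqref{e:m1} and Lemma \ref{l:reg},
\begin{equation}\label{e:up}
\|I_\varphi^*(T)+R^*(T)\|_q\le T^{1-\alpha/q+o(1)}\|G\|_p ,
\end{equation}
uniformly in $G$. Consider the remaining term $J(X_2^*+X_3^*)$.
\begin{itemize}
\item Its $L^2$ norm is always at most $CT\eps_T^{1/2}\|G\|_p$. This settles case (a) of Theorem \ref{t:nclt}.
\item In case (b), $X_3=0$ and $\varphi_2\in\K_r$ for every $r\in(\beta,2]$. By \eqref{e:m1}, the $L^q$ norm is at most $T^{1-\alpha/\max\{q,\beta\}+o(1)}$.
\item In case (c), either the term is zero, or $X_3=0$ and $\varphi_2\in\K_q$. Its $L^q$ norm is $O(T\eps_T^{1/q})$.
\end{itemize}
In all three cases
\[
\|Y^*(T)\|_q\le T^{1-\alpha/\max\{q,q_0\}+o(1)}.
\]
For $q\le1+\alpha$ the same bound follows from $\|\cdot\|_q\le\|\cdot\|_r$ by letting $r\downarrow1+\alpha$.

Finally, let $2\le q<p$, and choose $\delta>0$ with $q(1+\delta/2)\le p$. By \eqref{e:up} and the first item above, the linear map $G\mapsto Y^*(T)$ has norm at most $T^{1-\alpha/2+o(1)}$ from $L^{2+\delta}$ to $L^2$. It has norm at most $2T$ from $L^\infty$ to $L^\infty$. By the Riesz--Thorin theorem, its norm from $L^{q(1+\delta/2)}$ to $L^q$ is at most $T^{1-\alpha/q+o(1)}$. Hence $\E|Y^*(T)|^q\le T^{q-\alpha+o(1)}$.
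\end{proof}

\end{document}
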